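\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}(T)}
\newcommand{\Me}{\mathcal{M}_e(T)}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title[Universality of ergodic measures of full dimension]{On the universality of ergodic measures of full dimension for non-conformal repellers}
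\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every ergodic measure of positive entropy on a full shift is the unique ergodic measure of full dimension of some $\mathrm{C}^\infty$ repeller in the plane. More generally, a non-empty closed set of ergodic measures is the set of ergodic measures of full dimension of such a repeller if and only if entropy is bounded away from zero on it. The repellers are arbitrarily small perturbations of general Sierpinski carpets, and for each carpet we find the sharp entropy threshold above which the measures of full dimension can be prescribed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a mixing conformal repeller of class $\mathrm{C}^{1+\alpha}$, exactly one ergodic measure has the Hausdorff dimension of the repeller. It is the equilibrium state of a H\"older potential, so it is mixing and its natural extension is a Bernoulli shift, see \cite{Bow} and \cite{Ru}. Gatzouras and Peres \cite{GP} conjectured that existence, uniqueness and mixing survive without conformality. Which measures can actually be the measures of full dimension of a non-conformal repeller?

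The conjecture is true for the \emph{general Sierpinski carpets} of Bedford \cite{Bed} and McMullen \cite{Mc}, see \cite{KP}, and for invariant sets with specification of diagonal toral endomorphisms, see \cite{Fe}. Measures of full dimension also exist on the carpets of Lalley and Gatzouras \cite{LG} and on their non-linear versions \cite{Lu1}. In general, existence fails by an example of Das and Simmons \cite{DS}, and uniqueness fails by an example of Barral and Feng \cite{BF}, a Lalley-Gatzouras carpet with two Bernoulli measures of full dimension. Luzia \cite{Lu2} then proved that uniqueness persists near a non-trivial general Sierpinski carpet, among skew-products which are affine on the fibres.

These results leave room for a weaker form of the conjecture: the ergodic measures of full dimension of a smooth repeller could always be finite in number, and Bernoulli up to a finite period. Typical self-affine sets support this picture. There the relevant measures are the equilibrium states of the singular value function \cite{Ka}; finitely many of them are ergodic \cite{BM}, and the totally ergodic ones are Bernoulli \cite{Mo}. We show that nothing of the kind is true, even in the plane and in class $\mathrm{C}^\infty$. Positive entropy is the \emph{only} restriction on a measure of full dimension.

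Let $\cI$ be an alphabet with $N\ge2$ letters and let $T$ be the shift on $X=\cI^{\Z}$. We write $\M$ for the space of invariant Borel probability measures with the weak$^*$ topology, $\Me$ for the subspace of ergodic ones, and $h(\mu)$ for the entropy. In this paper a \emph{repeller} is given by contracting $\mathrm{C}^1$ embeddings $f_\iota\colon[0,1]^2\to(0,1)^2$, $\iota\in\cI$, with pairwise disjoint images. They are the inverse branches of an expanding map $f$, and the \emph{coding map}
\[
 \Pi(\omega)=\lim_{n\to\infty} f_{\omega_0}\circ\cdots\circ f_{\omega_n}(0,0)
\]
sends $X$ onto an $f$-invariant Cantor set $\Lambda$. The map $\mu\mapsto\Pi_*\mu$ identifies $\M$ with the set of $f$-invariant measures on $\Lambda$, and $(X,T,\mu)$ is the natural extension of $(\Lambda,f,\Pi_*\mu)$. We put $\hd\mu=\inf\{\hd Z\colon \Pi_*\mu(Z)=1\}$, and say that $\mu$ has \emph{full dimension} if $\hd\mu=\hd\Lambda$.

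\begin{theorem}\label{t1}
Let $E$ be a non-empty, relatively closed subset of $\Me$. There is a $\mathrm{C}^\infty$ repeller whose set of ergodic measures of full dimension is exactly $E$ if and only if
\[
  \inf_{\mu\in E}h(\mu)>0.
\]
In this case $\Lambda$ can be taken to be a locally maximal invariant set of a $\mathrm{C}^\infty$ expanding map of the $2$-torus, whose derivative is the same diagonal matrix at all points of $\Lambda$.
\end{theorem}

\begin{corollary}\label{c1}
Among $\mathrm{C}^\infty$ repellers in the plane:
\begin{enumerate}[(i)]
\item every ergodic automorphism of a Lebesgue space with finite positive entropy occurs, up to isomorphism, as the natural extension of a unique ergodic measure of full dimension;
\item for every $0<c<\log N$ there is a repeller on which all ergodic measures of entropy at least $c$ have full dimension;
\item every non-empty Polish space occurs, up to homeomorphism, as the space of ergodic measures of full dimension.
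\end{enumerate}
\end{corollary}

By (i), the mixing part of the Gatzouras-Peres conjecture fails even when existence and uniqueness hold, and passing to an iterate does not repair it. The measure may have an irrational rotation as a factor, or be weakly mixing and not mixing, or be $K$ and not Bernoulli.

This behaviour is found arbitrarily near the simplest non-conformal repellers. Let $\Lambda^\circ$ be a general Sierpinski carpet, made of $N$ rectangles of width $a$ and height $b>a$ arranged in $m$ rows (see Section \ref{s2}). Put $A=-\log a$, $B=-\log b$ and
\[
   L(h)=\min\left\{\frac hB,\ 1+\frac{h-B}{A}\right\}.
\]
This is the \emph{Lyapunov dimension} of a measure of entropy $h$. Define $h^\circ$ by $L(h^\circ)=\hd\Lambda^\circ$. Two repellers with the same alphabet are $\mathrm{C}^r$ close if the corresponding maps $f_\iota$ are.

\begin{theorem}\label{t2}
Let $\Lambda^\circ$ be a general Sierpinski carpet with $N>m$. Then $h^\circ<\log N$ and:
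\begin{enumerate}[(i)]
\item if $E\subset\Me$ is non-empty and relatively closed, and $\inf_E h>h^\circ$, then there are repellers arbitrarily $\mathrm{C}^\infty$ close to $\Lambda^\circ$ whose set of ergodic measures of full dimension is exactly $E$;
\item if $\mu\in\Me$ and $h(\mu)<h^\circ$, then $\mu$ does not have full dimension for any repeller sufficiently $\mathrm{C}^1$ close to $\Lambda^\circ$.
\end{enumerate}
\end{theorem}

In particular, the uniqueness theorem of \cite{Lu2} fails around every carpet to which it applies, as soon as perturbations other than skew-products are allowed.

Both theorems come from the fact that we can prescribe the dimensions of \emph{all} ergodic measures at once. Let $\cQ_0$ be the partition of $X$ according to the row of $\omega_0$, and let $h(\mu,\cQ_0)$ be the entropy of the process it generates. On the carpet itself, an ergodic measure has dimension
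\[
  D^\circ(\mu)=\frac{h(\mu,\cQ_0)}{B}+\frac{h(\mu)-h(\mu,\cQ_0)}{A}.
\]

\begin{theorem}\label{t3}
Let $\Lambda^\circ$ be a general Sierpinski carpet. Let $F\colon\M\to\R$ be any concave, lower semicontinuous function with $F>D^\circ$ on $\M$. Then there are $\mathrm{C}^\infty$ repellers, arbitrarily $\mathrm{C}^\infty$ close to $\Lambda^\circ$ and with $Df_\iota=\mathrm{diag}(a,b)$ on $\Lambda$, such that
\[
  \hd\mu=\min\{F(\mu),\,L(h(\mu))\}\quad\text{for every }\mu\in\Me,
\]
and $\hd\Lambda=\sup_{\mu\in\Me}\hd\mu$.
\end{theorem}

It is classical that any ergodic measure on a full shift is the equilibrium state of some continuous potential, see \cite{IP}. That freedom comes from the low regularity of the potential, and cannot be used here, since our derivative is constant on $\Lambda$. Theorem \ref{t3} should also be compared with the recent work of Li, Pan, Tong and Xu \cite{LPTX}. For dominated planar repellers whose strong unstable direction depends on the past, they prove that fully supported Bernoulli measures have their Lyapunov dimension. Our repellers belong to the complementary case. Their strong unstable direction is horizontal, and what we control is which pairs of points lie on the same strong unstable leaf. The construction uses flat functions, and we do not know what happens for real-analytic repellers.

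The plan is the following. In Section \ref{s2} we introduce \emph{flat perturbations} of a carpet and express the dimension of an ergodic measure through its entropy along the leaves. In Section \ref{s3} we build a factor of the shift with a prescribed entropy function, show that a generic flat perturbation defined on this factor makes exactly that much entropy transverse to the leaves, and deduce Theorem \ref{t3}. Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} are proved in Section \ref{s4}.

\section{Flat perturbations of general Sierpinski carpets}\label{s2}

\subsection{Definition}
Let $\cI=\{(i,j)\colon 1\le i\le m,\ 1\le j\le m_i\}$, where $m\ge1$, $m_i\ge1$ and $N=\sum_i m_i\ge2$. We call $i$ the \emph{row} of the letter $(i,j)$. A \emph{general Sierpinski carpet} is the repeller $\Lambda^\circ$ given by
\[
   f^\circ_{ij}(x,y)=(ax+u_{ij},\,by+v_i),\qquad 0<a<b<1,
\]
where the intervals $[v_i,v_i+b]\subset(0,1)$ are pairwise disjoint and, for each $i$, so are the intervals $[u_{ij},u_{ij}+a]\subset(0,1)$. In particular $\log m<B$. With $\rho=B/A\in(0,1)$ we have
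\begin{equation}\label{DL}
\begin{aligned}
  B\,D^\circ(\mu)&=\rho h(\mu)+(1-\rho)h(\mu,\cQ_0),\\
  B\,L(h)&=\rho h+(1-\rho)\min\{h,B\}.
\end{aligned}
\end{equation}
By \cite{Bed}, \cite{Mc} and \cite{LG},
\begin{equation}\label{McM}
  \hd\Lambda^\circ=\max_{\mu\in\M}D^\circ(\mu)=D^\circ(\mu^\circ),
\end{equation}
where $\mu^\circ$ is the Bernoulli measure giving $(i,j)$ the weight $p_i/m_i$, with $p_i$ proportional to $m_i^\rho$.

We write $\omega_l=(i_l,j_l)$ for $\omega\in X$. The \emph{past} of $\omega$ is $(\omega_l)_{l<0}$, and $\cP^-$ is the $\sigma$-algebra it generates. Two points \emph{split at $n$} if $n$ is the least non-negative index where they differ. Let $\cP$ be the partition according to $\omega_0$. For a finite partition $\cQ$ we denote by $\cQ(\omega)$ the atom containing $\omega$, and we put $\cQ^n=\bigvee_{l=0}^{n-1}T^{-l}\cQ$ and $h(\mu,\cQ)=\lim\frac1nH_\mu(\cQ^n)$. The \emph{$\cQ$-name} of $\omega$ on an interval $I\subset\Z$ is $(\cQ(T^l\omega))_{l\in I}$. If $\cQ$ is clopen, then $\mu\mapsto h(\mu,\cQ)$ is affine and upper semicontinuous.

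For a function $G\colon X\to\R$ depending only on the non-negative coordinates, let
\begin{gather*}
 \mathrm{var}_nG=\sup\{|G(\omega)-G(\omega')|\colon \omega_l=\omega'_l\text{ for }0\le l<n\},\\
 \|G\|_r=\sup|G|+\sup_{n\ge0}r^n\,\mathrm{var}_nG .
\end{gather*}
Let $\cF$ be the Fr\'echet space of those $G$ with $\|G\|_r<\infty$ for all $r\ge1$. It contains $u(\omega)=u_{i_0j_0}$ and $v(\omega)=v_{i_0}$. For $G\in\cF$ define
\[
  \Pi_G(\omega)=(x(\omega),y_G(\omega))=\Big(\sum_{l\ge0}a^lu(T^l\omega),\ \sum_{l\ge0}b^l(v+G)(T^l\omega)\Big).
\]
Then $\Pi_0$ is the coding map of $\Lambda^\circ$. We call $\Lambda_G=\Pi_G(X)$ a \emph{flat perturbation} of $\Lambda^\circ$.

\begin{proposition}\label{p1}
There are a neighbourhood $\cN$ of $0$ in $\cF$ and $\kappa>0$ such that, for $G\in\cN$:
\begin{enumerate}[(a)]
\item if $\omega,\omega'$ split at $n$, then $\kappa a^n\le|\Pi_G(\omega)-\Pi_G(\omega')|\le\kappa^{-1}b^n$;
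\item $\Pi_G$ is the coding map of a $\mathrm{C}^\infty$ repeller $\{f_\iota\}$ with $Df_\iota=\mathrm{diag}(a,b)$ on $\Lambda_G$. Each $f_\iota$ agrees with $f^\circ_\iota$ near the boundary of the square and has the same image, and $f_\iota\to f_\iota^\circ$ in $\mathrm{C}^\infty$ as $G\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $0\le l<n$ we have $|G(T^l\omega)-G(T^l\omega')|\le\|G\|_{2/b}(b/2)^{n-l}$. Hence
\[
  \sum_{l\ge0}b^l|G(T^l\omega)-G(T^l\omega')|\le\Big(1+\frac{2}{1-b}\Big)\|G\|_{2/b}\,b^n .
\]
This gives the upper bound. Let $\gamma>0$ be smaller than all the gaps between the disjoint intervals in the definition of the carpet. If $\omega_n$ and $\omega'_n$ are in the same row, then $|x(\omega)-x(\omega')|\ge\gamma a^n$. Otherwise $|y_0(\omega)-y_0(\omega')|\ge\gamma b^n$, so $|y_G(\omega)-y_G(\omega')|\ge\gamma b^n/2$ for small $G$. We may also assume that $\Lambda_G$ lies in the square, at distance at least $\kappa$ from its boundary.

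(b) This is a Whitney-type extension. Fix $\iota$. Put $G_{-1}=0$ and, for $n\ge0$,
\[
 G_n(\omega)=G(\iota\,\omega_0\ldots\omega_{n-1}\,\iota\,\iota\ldots),\qquad H_n=G_n-G_{n-1}.
\]
Then $H_n$ is constant on the atoms of $\cP^n$, $\sup|H_n|\le r^{-n}\|G\|_r$ for all $r$, and $\sum_nH_n(\omega)=G(\iota\,\omega_0\omega_1\ldots)$. By (a), the images of distinct atoms of $\cP^n$ are at least $\kappa a^n$ apart. Take the function on $\R^2$ which equals the corresponding value of $H_n$ on the $\kappa a^n/3$-neighbourhood of each image and vanishes elsewhere. Convolve it with a standard mollifier of radius $\kappa a^n/6$. The result $\Gamma_n$ is locally constant near $\Lambda_G$, vanishes outside the $\kappa/2$-neighbourhood of $\Lambda_G$, and satisfies
\[
  \Gamma_n\circ\Pi_G=H_n,\qquad \|\Gamma_n\|_{\mathrm{C}^s}\le C_s\,a^{-sn}\sup|H_n|\le C_s\,2^{-n}\|G\|_{2a^{-s}},
\]
with $C_s$ independent of $n$ and $G$. So $\Gamma=\sum_n\Gamma_n$ is $\mathrm{C}^\infty$, its derivative vanishes on $\Lambda_G$, and $\Gamma\to0$ in $\mathrm{C}^\infty$ as $G\to0$.

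Let $f_\iota=f^\circ_\iota+(0,\Gamma)$. For small $G$ this is a contraction, and it is the composition of $f^\circ_\iota$ with the diffeomorphism $\mathrm{id}+(0,\Gamma/b)$ of the square. Finally $f_\iota(\Pi_G(\omega))=\Pi_G(\iota\,\omega_0\omega_1\ldots)$, so $\Pi_G$ is the coding map.
\end{proof}

\subsection{Hausdorff dimension}
For $G\in\cF$ and points $\omega,\omega'$ with the same past, let
\[
  \Delta_G(\omega,\omega')=\sum_{l\in\Z}b^l\big(G(T^l\omega)-G(T^l\omega')\big).
\]
A term with $l<0$ is at most $b^l\,\mathrm{var}_{|l|}G$ in absolute value. So the series converges uniformly, and $|\Delta_G|$ is bounded by a constant times $\|G\|_{2/b}$. Let $\omega^*$ be obtained from $\omega$ by replacing all non-negative coordinates by one fixed letter, and put
\[
   \Theta_G(\omega)=\Delta_{v+G}(\omega,\omega^*).
\]
This is jointly continuous in $(G,\omega)$. A \emph{leaf} is a set of points with a given past and a given value of $\Theta_G$. Leaves are the symbolic counterpart of strong unstable manifolds. Let $\cW$ be the $\sigma$-algebra generated by the past and $\Theta_G$, and define the \emph{entropy along the leaves} by
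\[
   e_G(\mu)=H_\mu(\cP\mid\cW).
\]
If $\omega_l=\omega'_l$ for all $l\le0$, then
\begin{equation}\label{equiv}
  \Theta_G(\omega)-\Theta_G(\omega')=b\,\big(\Theta_G(T\omega)-\Theta_G(T\omega')\big).
\end{equation}
Hence $\cW\vee\cP=T^{-1}\cW$, and the chain rule gives
\begin{equation}\label{ne}
   H_\mu(\cP^n\mid\cW)=n\,e_G(\mu).
\end{equation}

The next result is a Ledrappier-Young formula. We prove it by the method of \cite{LY} and \cite{FHu}.

\begin{proposition}\label{p2}
Let $G\in\cN$ and $\mu\in\Me$. On the repeller $\Lambda_G$,
\[
   \hd\mu=\frac{h(\mu)-(1-\rho)\,e_G(\mu)}{B}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $\delta$, and drop the subscript $G$. Let $\mu_\omega$ be the conditional measure of $\mu$ given the past of $\omega$. Fix $K>\sup\Theta-\inf\Theta$. With $k=\lfloor\rho n\rfloor$, put
\begin{gather*}
 V_n(\omega)=\{\omega'\text{ with the same past as }\omega\colon|\Theta(\omega')-\Theta(\omega)|\le Kb^n\},\\
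 S_n(\omega)=V_n(\omega)\cap\cP^k(\omega).
\end{gather*}

\emph{The sets $S_n$ are comparable to balls.} If $\omega,\omega'$ have the same past and split at $j$, then
\[
 \big|\Theta(\omega)-\Theta(\omega')-(y(\omega)-y(\omega'))\big|\le\sum_{l\ge1}b^{-l}\,\mathrm{var}_{j+l}G\le\|G\|_{2/a}\,a^j .
\]
Also $|x(\omega)-x(\omega')|\le a^j\le\kappa^{-1}|\Pi(\omega)-\Pi(\omega')|$, and $b^n\le a^k\le b^n/a$. So there is a constant $C$ such that, for points with the same past,
\begin{equation}\label{balls}
 |\Pi(\omega')-\Pi(\omega)|\le C^{-1}b^n\ \Longrightarrow\ \omega'\in S_n(\omega)\ \Longrightarrow\ |\Pi(\omega')-\Pi(\omega)|\le Cb^n .
\end{equation}

\emph{The measure of $S_n$.} Let
\[
  I(\omega)=-\log\mu_\omega(\cP(\omega)),\qquad
  g_n(\omega)=-\log\frac{\mu_\omega(V_n(\omega)\cap\cP(\omega))}{\mu_\omega(V_n(\omega))}.
\]
Then $\int I\,d\mu=h(\mu)$. For each past, consider the measures $\Theta_*\mu_\omega$ and $\Theta_*(\mu_\omega|_P)$, $P\in\cP$, on the line. By the differentiation theorem, $g_n$ converges almost everywhere to the conditional information $g$ of $\cP$ given $\cW$, and $\int g\,d\mu=e(\mu)$. By the Besicovitch covering lemma, $\mu\{\sup_ng_n>t\}=O(\exp(-t))$, so $\sup_ng_n$ is integrable. Under these two conditions Maker's ergodic theorem \cite{Mak} gives
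\begin{equation}\label{maker}
  \frac1n\sum_{l=0}^{n-1}|g_{n-l}-g|(T^l\omega)\to0\quad\text{almost everywhere.}
\end{equation}
By (\ref{equiv}), $T$ maps $V_n(\omega)\cap\cP(\omega)$ onto $V_{n-1}(T\omega)$. It also maps the normalized restriction of $\mu_\omega$ to $\cP(\omega)$ onto $\mu_{T\omega}$. Therefore
\[
  -\log\mu_\omega(V_n(\omega))=I(\omega)-g_n(\omega)-\log\mu_{T\omega}(V_{n-1}(T\omega)).
\]
Since $\mu_\omega(V_0(\omega))=1$ and $T^kS_n(\omega)=V_{n-k}(T^k\omega)$, we obtain
\[
  -\log\mu_\omega(S_n(\omega))=\sum_{l=0}^{n-1}I(T^l\omega)-\sum_{l=k}^{n-1}g_{n-l}(T^l\omega).
\]
By (\ref{maker}) and Birkhoff's theorem this is $nB\delta+o(n)$ almost everywhere. So, by (\ref{balls}), $\Pi_*\mu_\omega$ is exact dimensional of dimension $\delta$ for almost every $\omega$.

\emph{From $\mu_\omega$ to $\mu$.} A set of full $\mu$-measure has full $\mu_\omega$-measure for almost every $\omega$, so $\hd\mu\ge\delta$. For the converse, note that the lower local dimension of $\Pi_*\mu$ does not increase under $f$, because $f|\Lambda$ is Lipschitz and preserves the measure. By ergodicity it is almost everywhere constant, hence equal to $\hd\mu$. Let $\cD_n$ be the preimage under $\Pi$ of a square grid of mesh $b^n$. Fatou's lemma gives $\hd\mu\le\liminf H_\mu(\cD_n)/(nB)$. Now
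\[
 H_\mu(\cD_n)-H_\mu(\cD_n\mid\cP^-)\le H_\mu(\cP^n)-H_\mu(\cP^n\mid\cP^-)+H_\mu(\cD_n\mid\cP^n)=o(n),
\]
since $H_\mu(\cP^n\mid\cP^-)=nh(\mu)$ and the last term is bounded by Proposition \ref{p1}(a). The entropy dimension of a compactly supported exact dimensional measure equals its dimension \cite{Yo}. So $H_\mu(\cD_n\mid\cP^-)/(nB)\to\delta$ by bounded convergence, and $\hd\mu\le\delta$.
\end{proof}

\section{Prescribing the entropy along the leaves}\label{s3}

\subsection{Factors with a given entropy function}
This subsection concerns only the shift. Topological factors of small entropy were constructed by Lindenstrauss \cite{Li}. We need an exact value for each ergodic measure, and the value must be allowed to depend on the measure. We get it by combining Krieger's markers \cite{Kr2} with the method of types from information theory.

\begin{proposition}\label{p3}
Let $\Psi\colon\M\to\R$ be concave and lower semicontinuous, with $\Psi(\mu)>h(\mu,\cQ_0)$ for all $\mu$. Then there are finite clopen partitions $\cQ_0\le\cQ_1\le\cdots$, depending only on non-negative coordinates, such that:
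\begin{enumerate}[(a)]
\item $h(\mu,\cQ_k)<\Psi(\mu)$ for all $k$ and all $\mu\in\M$;
\item $\lim_kh(\mu,\cQ_k)=\min\{h(\mu),\Psi(\mu)\}$ for all $\mu\in\Me$.
\end{enumerate}
\end{proposition}

On signed measures we use the norm $\|\lambda\|=\sum_{j\ge1}2^{-j}|\lambda(C_j)|$, where $(C_j)$ enumerates the cylinders. It induces the weak$^*$ topology on probability measures. For a word $w$ of length $\ell$, let $\mu_w\in\M$ be the uniform measure on the orbit of the periodic point $w^\infty$. The \emph{$\cQ$-name of $w$} is that of $w^\infty$ on $[0,\ell)$. If $\omega$ reads the word $w$ on an interval $I$, then
\begin{equation}\label{emp}
   \Big\|\mu_w-\frac1\ell\sum_{l\in I}\delta_{T^l\omega}\Big\|\to0\quad\text{uniformly as }\ell\to\infty .
\end{equation}
The following counting estimate is standard.

\begin{lemma}\label{l1}
Let $\cQ$ be a finite clopen partition, $\lambda\in\M$ and $t>h(\lambda,\cQ)$. There is a neighbourhood $U$ of $\lambda$ such that, for all large $\ell$, the words $w$ of length $\ell$ with $\mu_w\in U$ have at most $\exp(\ell t)$ different $\cQ$-names.
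\end{lemma}

\begin{proof}
Choose $t'<t$, an integer $q$ and a strictly positive probability vector $p$ on $\cQ^q$ with $\int-\log p(\cQ^q(\omega))\,d\lambda<qt'$. Let $U$ be the open set of measures satisfying this inequality. Suppose $\mu_w\in U$. Then for some $0\le i<q$, the consecutive strings of length $q$ starting at $i,i+q,\ldots$ in the name of $w$ have $p$-weights whose product is at least $\exp(-\ell t')$. These strings cover all but at most $2q$ symbols. So there are at most $q(\#\cQ)^{2q}\exp(\ell t')$ names.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Suppose that $\cQ=\cQ_{k-1}$ satisfies (a) and depends on the coordinates in $[0,r]$. We construct $\cQ_k$. Put $\varepsilon=1/k$.

\emph{Classes and packets.}
For each $\lambda\in\M$ choose $t_\lambda$ with
\[
   \max\{h(\lambda,\cQ),\ \Psi(\lambda)-\varepsilon\}<t_\lambda<\Psi(\lambda).
\]
By lower semicontinuity and Lemma \ref{l1}, applied to $\cP$ and to $\cQ$, there is a closed ball $U_\lambda\subset\M$ centred at $\lambda$, of positive radius less than $\varepsilon$, such that:
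\begin{itemize}
\item $\Psi>t_\lambda$ on $U_\lambda$;
\item for large $\ell$, there are at most $\exp(\ell(h(\lambda)+\varepsilon))$ words $w$ of length $\ell$ with $\mu_w\in U_\lambda$, and they have at most $\exp(\ell t_\lambda)$ different $\cQ$-names.
\end{itemize}
Cover $\M$ by finitely many of these balls $U_1,\ldots,U_J$, with centres $\lambda_s$ and numbers $t_s>0$. Let $\cK\subset\M\times\R$ be the convex hull of $\bigcup_sU_s\times\{t_s\}$. It is compact, because the $U_s$ are compact and convex. By concavity, $t<\Psi(\lambda)$ for all $(\lambda,t)\in\cK$. The epigraph of $\Psi$ is closed and disjoint from $\cK$, so there is $\eta>0$ such that
\begin{equation}\label{slack}
  (\lambda,t)\in\cK,\quad\mu\in\M,\quad\|\lambda-\mu\|\le\eta\quad\Longrightarrow\quad t\le\Psi(\mu)-\eta .
\end{equation}

Let $n\ge k$ be a large integer, to be fixed below, and let $n\le\ell<2n$. The \emph{class} of a word $w$ is the least $s$ with $\mu_w\in U_s$. Divide the words of length $\ell$ and class $s$ that have a given $\cQ$-name into groups of size $\lceil\exp(\ell(h(\lambda_s)+\varepsilon-t_s))\rceil$ and at most one smaller group. Call these groups \emph{packets}. For given $\ell$ and $s$, there are at most $\exp(\ell t_s)$ packets of full size and at most $\exp(\ell t_s)$ smaller ones. Thus
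\begin{equation}\label{number}
   \#\{\text{packets of length $\ell$ and class $s$}\}\le2\exp(\ell t_s),
\end{equation}
and each of these packets $P$ satisfies
\begin{equation}\label{size}
   \frac1\ell\log\#P\le\big(h(\lambda_s)-\Psi(\lambda_s)\big)^++3\varepsilon .
\end{equation}

\emph{Blocks.}
Let $Z_1,\ldots,Z_{j_0}$ be the cylinders on $[0,n^2)$ defined by the words which have no period less than $n$. Put $Y_0=\emptyset$,
\[
  Y_j=Y_{j-1}\cup\Big(Z_j\setminus\bigcup_{|l|<n}T^lY_{j-1}\Big),\qquad Y=Y_{j_0}.
\]
The set $Y$ is clopen. The visits of an orbit to $Y$ are at least $n$ apart, and every visit to $\bigcup_jZ_j$ is at distance less than $n$ from a visit to $Y$. A \emph{block} of $\omega$ is an interval $[l,l')$ where $l,l'$ are consecutive visits to $Y$ and $l'-l<2n$.

Let $\cR$ be the finite clopen partition which records whether a block starts at $0$ and, if so, the packet of the word read on that block. Define $\cQ_k=\cQ\vee T^{-j}\cR$, with $j$ so large that only non-negative coordinates are involved. Writing $\cQ'=\cQ\vee\cR$, we have $h(\mu,\cQ_k)=h(\mu,\cQ')$ for all $\mu$.

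\emph{Proof of (a).}
Let $R>5n$ and $\omega\in X$. Cut $[0,R)$ at the visits to $Y$. Discard the first piece if it is shorter than $2n$, and likewise the last. Each remaining piece is a block or has length at least $2n$. Cut those of the second kind, by a fixed rule, into intervals with lengths in $[n,2n)$. We obtain consecutive intervals $I_j$, with lengths $\ell_j\in[n,2n)$ and total length $R'\ge R-4n$. Let $w_j$ be the word read on $I_j$ and let $s_j$ be its class.

The \emph{pattern} of $\omega$ consists of the intervals $I_j$, the classes $s_j$, and the information of which $I_j$ are blocks. There are at most $\sum_{j\le R/n+1}\binom{R+1}{j}(2J)^j$ patterns. Given the pattern, the $\cQ'$-name of $\omega$ on $[0,R)$ is determined by the packets of the words $w_j$, the last $r$ symbols of the $\cQ$-name on each $I_j$, and at most $4n$ symbols at the ends. Here we use that a packet determines the $\cQ$-name of its words. Put
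\[
   (\bar\lambda(\omega),\bar t(\omega))=\sum_j\frac{\ell_j}{R'}\,(\mu_{w_j},t_{s_j})\in\cK .
\]
By (\ref{number}), for every $\mu\in\M$,
\[
   \frac1RH_\mu\big((\cQ')^R\big)\le\int\bar t\,d\mu+\theta_n+\frac{4n}{R}\log\#\cQ' .
\]
The term $\theta_n$ accounts for the number of patterns and for a factor $2(\#\cQ)^r$ per interval. It is independent of $\mu$ and $R$, and tends to $0$ as $n\to\infty$, since $J$, $r$ and $\cQ$ do not depend on $n$.

Fix $n$ so large that $\theta_n<\eta$ and the norm in (\ref{emp}) is at most $\eta/2$ for $\ell\ge n$. Then $\bar\lambda(\omega)$ is within $\eta/2+O(n/R)$ of $\frac1R\sum_{0\le l<R}\delta_{T^l\omega}$. Hence $\|\int\bar\lambda\,d\mu-\mu\|\le\eta$ for large $R$. Since $\int(\bar\lambda,\bar t)\,d\mu\in\cK$, we get $\int\bar t\,d\mu\le\Psi(\mu)-\eta$ from (\ref{slack}). Letting $R\to\infty$ proves (a) for $\cQ_k$ and completes the induction.

\emph{Proof of (b).}
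Let $\mu$ be ergodic. We may assume $h(\mu)>0$. Write $n=n_k$ for the integer used at step $k$. If $0$ lies in a block of $\omega$ at step $k$, of length $\ell$ and with packet $P$, let $\varphi_k(\omega)=\frac1\ell\log\#P$. Otherwise let $\varphi_k(\omega)=\log N$. The $\cR$-name on $[0,R)$ determines the blocks inside this interval and their packets. So $H_\mu(\cP^R\mid\cR^R)\le R\int\varphi_k\,d\mu+4n\log N$, and therefore
\begin{equation}\label{defect}
   h(\mu)-h(\mu,\cQ_k)\le\int\varphi_k\,d\mu .
\end{equation}

Suppose that $0$ lies in no block. Then some $l$ with $|l|\le n$ is at distance at least $n$ from all visits to $Y$. The word read on $[l,l+n^2)$ has a period less than $n$, and hence so has the word read on $[n,n^2-n)$. There are at most $N^n$ such words of length $n^2-2n$. As $h(\mu)>0$, the Shannon-McMillan-Breiman theorem shows that their total measure tends to $0$ when $k\to\infty$.

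By Birkhoff's theorem for $T$ and $T^{-1}$, together with (\ref{emp}), almost every $\omega$ has the following property: the words $w$ read on intervals containing $0$ satisfy $\mu_w\to\mu$ as their length grows. For such $\omega$, along the steps $k$ at which $0$ lies in a block, the centre $\lambda_s$ of the class of that block tends to $\mu$. The function $(h-\Psi)^+$ is upper semicontinuous and $0\le\varphi_k\le\log N$. So (\ref{size}) and Fatou's lemma give
\[
  \limsup_{k\to\infty}\int\varphi_k\,d\mu\le(h(\mu)-\Psi(\mu))^+ .
\]
With (\ref{defect}) we get $\lim_kh(\mu,\cQ_k)\ge\min\{h(\mu),\Psi(\mu)\}$. The opposite inequality follows from (a).
\end{proof}

\subsection{Generic perturbations defined on a factor}
We now make the factor generated by the $\cQ_k$ visible in the vertical direction. A single perturbation has to work for all measures, so we prove a combinatorial property of the leaves in which no measure appears. The dimension count below is of the kind used in embedding theorems, see \cite{SYC}.

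We shall use the weighted variational principle of Feng and Huang \cite[Theorem 1.4]{FH}, with zero potential and weights $(\rho,1-\rho)$, in the following form. If $\cQ$ is a finite clopen partition and
\begin{equation}\label{FHcond}
  sB>\sup_{\mu\in\Me}\{\rho h(\mu)+(1-\rho)h(\mu,\cQ)\},
\end{equation}
then $X$ has countable covers by atoms of the partitions $\cP^{\lceil\rho n_j\rceil}\vee\cQ^{n_j}$ for which $\sum_jb^{sn_j}$ is arbitrarily small.

\begin{proposition}\label{p4}
Let $\cQ_0\le\cQ_1\le\cdots$ be finite clopen partitions depending only on non-negative coordinates, with $h(\mu,\cQ_k)<B$ for all $k$ and all $\mu\in\M$. Put $h_\infty(\mu)=\lim_kh(\mu,\cQ_k)$. Then there are $G\in\cF$, arbitrarily close to $0$, such that:
\begin{enumerate}[(a)]
\item $e_G(\mu)=h(\mu)-h_\infty(\mu)$ for every $\mu\in\M$;
\item $\hd\Lambda_G\le d:=B^{-1}\sup_{\mu\in\Me}\{\rho h(\mu)+(1-\rho)h_\infty(\mu)\}$.
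\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cV_k$ be the space of functions which are $\cQ_k^n$-measurable for some $n$. Let $\cG$ be the closure in $\cF$ of the vector space $\cV=\bigcup_k\cV_k$. Then $\cG$ is a Baire space, and we show that (a) and (b) hold on residual subsets of it.

Let $O_{k,n}$ be the set of $G\in\cG$ for which every leaf meets at most $n^2$ atoms of $\cQ_k^n$. Its complement is closed, because $X$ is compact, the atoms are clopen and $\Theta$ is jointly continuous. So $O_{k,n}$ is open.

\emph{For all $k$ and $n_0$, the set $\bigcup_{n\ge n_0}O_{k,n}$ is dense.}
It suffices to approximate a given $G_0\in\cV$. Since $O_{k+1,n}\subset O_{k,n}$, we may increase $k$ and assume $G_0\in\cV_k$. Let $\cQ=\cQ_k$ depend on the coordinates in $[0,r]$. By upper semicontinuity there is $\beta$ with $\sup_\mu h(\mu,\cQ)<\beta<B$. By the variational principle for entropy, the number of $\cQ$-names of length $R$ is $O(\exp(\beta R))$. Choose first $q$ and then $n\ge\max\{n_0,r\}$ such that
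\begin{equation}\label{qn}
  (q+1)\beta<qB,\qquad n^2\ge(q+1)(8n+3),\qquad \frac{q\,b^{2n}}{1-b}\le\frac12 .
\end{equation}
We claim that
\[
   G_t=G_0+\sum_{W\in\cQ^n}t_W\mathbf{1}_W
\]
belongs to $O_{k,n}$ for Lebesgue almost every $t=(t_W)$. This implies density.

Suppose $G_t\notin O_{k,n}$. Then some leaf contains $n^2+1$ points lying in distinct atoms of $\cQ^n$. Join two of these points $\omega,\omega'$ by an edge if $T^l\omega\in\cQ^n(\omega')$ or $T^l\omega'\in\cQ^n(\omega)$ for some $|l|\le2n$. This graph has average degree at most $8n+2$. By Tur\'an's theorem and (\ref{qn}), it has $q+1$ pairwise non-adjacent vertices. So the leaf contains points $\omega^0,\ldots,\omega^q$, and there are distinct atoms $W_0,\ldots,W_q$, such that
\begin{equation}\label{tuple}
  \omega^s\in W_s,\qquad T^l\omega^s\notin W_{s'}\quad\text{for }s\ne s',\ |l|\le2n .
\end{equation}

There are finitely many choices of $W_0,\ldots,W_q$. Fix one, and fix the coefficients $t_W$ for $W\ne W_1,\ldots,W_q$. By Fubini's theorem, it is enough to show that the vectors $\tau=(t_{W_1},\ldots,t_{W_q})$ for which such points exist form a null set in $\R^q$. Let $G'=v+G_t-\sum_{s=1}^qt_{W_s}\mathbf{1}_{W_s}$. This function belongs to $\cV_k$ and does not depend on $\tau$. Points with a common past which satisfy (\ref{tuple}) lie on one leaf if and only if $M\tau=-z$, where
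\[
  M_{ss'}=\Delta_{\mathbf{1}_{W_{s'}}}(\omega^s,\omega^0),\qquad z_s=\Delta_{G'}(\omega^s,\omega^0),\qquad 1\le s,s'\le q .
\]

In the series defining $M_{ss'}$, the terms with $l<-2n$ vanish, since they involve only the common past. By (\ref{tuple}), the terms with $|l|\le2n$ vanish if $s\ne s'$. If $s=s'$ they are non-negative, and the one with $l=0$ equals $1$. The remaining terms contribute at most $b^{2n}/(1-b)$ in absolute value. So, in the operator norm of $\ell^\infty$, the matrix $M$ is within $1/2$ of a diagonal matrix with diagonal entries at least $1$. Hence $\|M^{-1}\|\le2$ and $\tau=-M^{-1}z$.

Choose $n_1$ such that $G'$ and the functions $\mathbf{1}_{W_s}$ are $\cQ^{n_1}$-measurable and depend only on the coordinates in $[0,n_1)$. The $\cQ$-names of $\omega^0,\ldots,\omega^q$ on $[-n_1,R+n_1)$ determine $M$ and $z$ up to an error $O(b^R)$. Since $z$ is bounded and $\|M^{-1}\|\le2$, they determine $\tau$ up to an error $O(b^R)$. The set of possible $\tau$ therefore has outer measure
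\[
   O\big(\exp((q+1)\beta R)\,b^{qR}\big),
\]
which tends to $0$ as $R\to\infty$ by (\ref{qn}). This proves the claim.

\emph{Proof of (a).}
We have shown that a generic $G\in\cG$ lies, for every $k$, in $O_{k,n}$ for infinitely many $n$. For these $n$, and any $\mu\in\M$, (\ref{ne}) gives
\[
  n\,e_G(\mu)\le H_\mu(\cQ_k^n\mid\cW)+H_\mu(\cP^n\mid\cQ_k^n)\le2\log n+H_\mu(\cP^n\vee\cQ_k^n)-H_\mu(\cQ^n_k).
\]
Hence $e_G(\mu)\le h(\mu)-h(\mu,\cQ_k)$ for every $k$.

For the opposite inequality, let $\mathcal{Z}_k=\bigvee_{l\in\Z}T^l\cQ_k$ and $\mathcal{Z}=\bigvee_k\mathcal{Z}_k$. The function $v+G$ is $\mathcal{Z}$-measurable, being a uniform limit of functions in $\cV$. The point $\omega^*$ depends only on the past. So $\cW\subset\cP^-\vee\mathcal{Z}$. Pinsker's formula (see \cite{Gl}) states that $H_\mu(\cP\mid\cP^-\vee\mathcal{Z}_k)=h(\mu)-h(\mu,\cQ_k)$. Letting $k\to\infty$ we obtain
\[
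  e_G(\mu)\ge H_\mu(\cP\mid\cP^-\vee\mathcal{Z})=h(\mu)-h_\infty(\mu).
\]

\emph{Proof of (b).}
Let $O'_j$ be the set of $G\in\cG$ such that $\Lambda_G$ has a cover by open sets $U$ with $\sum(\mathrm{diam}\,U)^{d+1/j}<1/j$. This set is open, since $\Lambda_G$ is compact and varies continuously with $G$. If $G\in\cV_k$, then $\Pi_G$ maps each atom of $\cP^{\lceil\rho n\rceil}\vee\cQ_k^n$ to a set of diameter $O(b^n)$. Condition (\ref{FHcond}) holds for $\cQ=\cQ_k$ and $s=d+1/j$, so $G\in O'_j$. Thus $O'_j$ contains $\cV$ and is dense. Every $G\in\bigcap_jO'_j$ satisfies $\hd\Lambda_G\le d$.
\end{proof}

\subsection{Prescribing the dimension}
\begin{proof}[Proof of Theorem \ref{t3}]
Define
\[
   \Psi(\mu)=\min\left\{B,\ \frac{BF(\mu)-\rho h(\mu)}{1-\rho}\right\}.
\]
Entropy is affine and upper semicontinuous, and it enters with a negative sign. So $\Psi$ is concave and lower semicontinuous. By (\ref{DL}), the inequalities $F>D^\circ$ and $B>\log m$ give $\Psi(\mu)>h(\mu,\cQ_0)$.

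Take the partitions given by Proposition \ref{p3}. Since $\Psi\le B$, Proposition \ref{p4} applies to them. It provides $G\in\cN$ as small as we wish, and Proposition \ref{p1} provides the repeller. For ergodic $\mu$, Proposition \ref{p2} and (\ref{DL}) give
\[
  B\hd\mu=\rho h(\mu)+(1-\rho)\min\{h(\mu),\Psi(\mu)\}=B\min\{F(\mu),L(h(\mu))\}.
\]
By Proposition \ref{p4}(b), $\hd\Lambda_G\le\sup_{\mu\in\Me}\hd\mu$. The reverse inequality is trivial.
\end{proof}

\begin{rem}
Suppose $\hd\Lambda^\circ<d<L(\log N)$ and take $F=d-\varepsilon h$ with $\varepsilon>0$ small. All ergodic measures of the resulting repeller have the same Lyapunov exponents. Yet, among those of large entropy, the dimension is a strictly \emph{decreasing} function of the entropy.
\end{rem}

\section{Prescribed ergodic measures of full dimension}\label{s4}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $h(\mu^\circ)\le\log N$ and $h(\mu^\circ,\cQ_0)\le\log m<\min\{\log N,B\}$. By (\ref{DL}) and (\ref{McM}), $\hd\Lambda^\circ<L(\log N)$. As $L$ is strictly increasing, $h^\circ<\log N$.

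\emph{Proof of (i).}
Let $\mathcal{C}$ be the closed convex hull of $E$ in $\M$. An ergodic measure in $\mathcal{C}$ is an extreme point of $\mathcal{C}$. By Milman's converse to the Krein-Milman theorem, it lies in the closure of $E$. Hence $\mathcal{C}\cap\Me=E$.

Put $c=\inf_Eh$, so that $L(c)>\hd\Lambda^\circ$, and let
\[
   F(\mu)=L(c)-\varepsilon\inf_{\lambda\in\mathcal{C}}\|\mu-\lambda\| .
\]
This function is continuous and concave. By (\ref{McM}), $F>D^\circ$ if $\varepsilon>0$ is small. Consider the repellers given by Theorem \ref{t3}. If $\mu\in E$, then $\hd\mu=\min\{L(c),L(h(\mu))\}=L(c)$. If $\mu\in\Me\setminus E$, then $\hd\mu\le F(\mu)<L(c)$. So $\hd\Lambda=L(c)$, and the ergodic measures of full dimension are exactly those in $E$.

\emph{Proof of (ii).}
We first bound $\hd\Lambda$ from below for repellers $\mathrm{C}^1$ close to $\Lambda^\circ$. There are $\kappa,K>0$ such that, for all these repellers, the images of the maps $f_\iota$ are at least $\kappa$ apart, and any vector $(\xi_1,\xi_2)$ joining two images from different rows satisfies $|\xi_2|\ge\kappa$ and lies in the cone $\{|\xi_1|\le K|\xi_2|\}$.

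Let $\varepsilon>0$. A matrix close enough to $\mathrm{diag}(a,b)$ preserves this cone, multiplies $|\xi_2|$ on it by a factor between $\exp(-B-\varepsilon)$ and $\exp(-B+\varepsilon)$, and multiplies the length of every vector by at least $\exp(-A-\varepsilon)$. If the repeller is close enough to $\Lambda^\circ$, then $f_\iota(z)-f_\iota(z')$ is the image of $z-z'$ under such a matrix, namely an average of derivatives. So, if $\omega,\omega'$ split at $l$, then
\[
 |\Pi(\omega)-\Pi(\omega')|\ge
 \begin{cases}
   \kappa\exp(-(A+\varepsilon)l)&\text{always},\\
   \kappa\exp(-(B+\varepsilon)l)&\text{if $\omega_l,\omega_l'$ are in different rows.}
 \end{cases}
\]

Let $U\subset\R^2$ have small positive diameter. Let $n$ be the largest integer with $\mathrm{diam}\,U<\kappa\exp(-(B+\varepsilon)n)$, and let $k=\lfloor n(B+\varepsilon)/(A+\varepsilon)\rfloor$. Consider the words $\omega_0\ldots\omega_{n-1}$ with $\Pi(\omega)\in U$. They all have the same first $k$ letters. Moreover, at the first position where two of them differ, their letters are in the same row. By induction on the length, the sum of $\prod_{k\le l<n}m_{i_l}^{-1}$ over these words is at most $1$. The $\mu^\circ$-measure of the cylinder of such a word is this product multiplied by
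\[
   \prod_{0\le l<n}p_{i_l}\prod_{0\le l<k}m_{i_l}^{-1}.
\]
Write $h_1=h(\mu^\circ,\cQ_0)$ and $h_2=h(\mu^\circ)-h_1=\sum_ip_i\log m_i$. By the law of large numbers, there is a set $X'$ of positive $\mu^\circ$-measure on which the displayed factor is at most $\exp(-nh_1-kh_2+\varepsilon n)$ for all $n$ beyond a fixed value. Hence $\mu^\circ(X'\cap\Pi^{-1}U)\le\exp(-nh_1-kh_2+\varepsilon n)$, and the mass distribution principle gives
\[
   \hd\Lambda\ge\frac{h_1-\varepsilon}{B+\varepsilon}+\frac{h_2}{A+\varepsilon}.
\]
By (\ref{McM}), the right-hand side tends to $\hd\Lambda^\circ=L(h^\circ)$ as $\varepsilon\to0$.

On the other hand, Feng and Simon \cite{FS} proved that the dimension of an ergodic measure on a $\mathrm{C}^1$ repeller is at most its Lyapunov dimension. In the plane this reads
\[
  \hd\mu\le\min\left\{\frac{h(\mu)}{\chi_1},\ 1+\frac{h(\mu)-\chi_1}{\chi_2}\right\},
\]
where $0<\chi_1\le\chi_2$ are the Lyapunov exponents. As the repeller tends to $\Lambda^\circ$ in $\mathrm{C}^1$, the exponents tend to $B$ and $A$, by the cone estimate above and the continuity of the determinant. So this upper bound tends to $L(h(\mu))<L(h^\circ)$, and $\hd\mu<\hd\Lambda$ for all sufficiently close repellers.
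\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Consider any repeller, and let $\theta<1$ be a common Lipschitz constant of the maps $f_\iota$. The Shannon-McMillan-Breiman theorem gives $\hd\mu\le h(\mu)/|\log\theta|$ for ergodic $\mu$. Also $\hd\Lambda>0$, because the $f_\iota$ are bi-Lipschitz, have disjoint images and $N\ge2$. So entropy is bounded away from zero on the ergodic measures of full dimension.

Conversely, suppose $\inf_Eh>0$. For an integer $\ell>2N$, consider the carpet with one row given by
\[
   f^\circ_j(x,y)=\Big(\frac{x+2j-1}{\ell},\ \frac{y+1}{3}\Big),\qquad j=1,\ldots,N .
\]
Here $\hd\Lambda^\circ=\log N/\log\ell<1$, so $h^\circ=\log3\,\log N/\log\ell$. For large $\ell$ this is less than $\inf_Eh$, and Theorem \ref{t2}(i) gives the required repeller $\{f_j\}$.

By Proposition \ref{p1}(b), $f_j$ has the same image as $f_j^\circ$ and agrees with it near the boundary of the square. Define $f$ on $\R^2/\Z^2$ to be $f_j^{-1}$ on the image of $f_j$, and $(x,y)\mapsto(\ell x,3y)$ elsewhere. This map is $\mathrm{C}^\infty$, and it is expanding if the perturbation is small. The set $\Lambda$ consists of the points whose orbit stays in the interiors of the $N$ images, and $Df=\mathrm{diag}(\ell,3)$ on $\Lambda$.
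\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) By Krieger's generator theorem \cite{Kr1}, an ergodic automorphism of finite entropy is isomorphic to $(X,T,\mu)$ for some finite alphabet and some $\mu\in\Me$. Apply Theorem \ref{t1} to $E=\{\mu\}$.

(ii) The set $E=\{\mu\in\Me\colon h(\mu)\ge c\}$ is non-empty, and it is relatively closed by upper semicontinuity of entropy.

(iii) The invariant measures of the shift on two letters form a Poulsen simplex, so the ergodic ones form a space homeomorphic to $\ell^2$, see \cite{LOS}. Every Polish space is homeomorphic to a closed subset of $\ell^2$. Let $\nu$ be the uniform Bernoulli measure on two letters. The map $\lambda\mapsto\lambda\times\nu$ embeds this simplex as a compact set of invariant measures of the shift on four letters, all with entropy at least $\log2$. Moreover, $\lambda\times\nu$ is ergodic if and only if $\lambda$ is. So every non-empty Polish space is homeomorphic to a set $E$ to which Theorem \ref{t1} applies.
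\end{proof}

\end{document}
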